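\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introconj}[introthm]{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dw}{\langle w\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

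\title[A short proof of potential modularity]{A short proof of Thorne's potential modularity theorem for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Thorne's potential modularity theorem for ordinary two-dimensional Galois representations, for every prime $p$ and every residual representation. A truncated arc of representations and a determinant take the place of deformation rings and patching at $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the following prediction of Fontaine and Mazur \cite{FM95}.

\begin{introconj}
Let $F$ be totally real. A continuous, irreducible, totally odd representation $G_F\to\GL_2(\overline{\bQ}_p)$ which ramifies at finitely many places, and is de Rham with distinct Hodge--Tate weights above $p$, occurs up to Tate twist in the \'etale cohomology of a variety over $F$.
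\end{introconj}

The usual line of attack is Taylor's method of potential modularity \cite{Tay02}, which ordinarily needs the residual representation $\overline\rho$ to be irreducible. Thorne \cite{Tho26} has proved a theorem with no hypothesis on $\overline\rho$ or on $p$. Our purpose is to give a simpler proof of it. (Notation is collected in \S\ref{notation}.)

\begin{introthm}[Thorne]\label{main}
Let $p$ be any prime and $F$ a totally real number field. Suppose that $\rho:G_F\to\GL_2(\overline{\bQ}_p)$ is continuous and irreducible, and that:
\begin{enumerate}
\item only finitely many places ramify in $\rho$;
\item at every $v\mid p$, $\rho$ is potentially crystalline, and ordinary with Hodge--Tate weights $\{0,1\}$;
\item $\det\rho$ takes the value $-1$ on every complex conjugation.
\end{enumerate}
Then $\rho|_{G_{F'}}\cong r_{\pi,\iota}$ for some finite totally real extension $F'/F$, some cuspidal, regular algebraic automorphic representation $\pi$ of $\GL_2(\mathbb{A}_{F'})$, and some isomorphism $\iota:\overline{\bQ}_p\to\mathbb{C}$.
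\end{introthm}

The other results that we know for reducible $\overline\rho$ give modularity over $F$ itself, but do not contain Theorem \ref{main}. The general theorems of Skinner--Wiles \cite{SW99} and Pan \cite{Pan22} need fields that are abelian over $\bQ$, and the preprint \cite{OAI26} treats $F=\bQ$, $p=2$. Dotto and Thorne \cite{DT26} allow any $F$ when $p$ is odd and the two residual characters are distinct on $G_{F(\zeta_p)}$, and they announce that the last condition can be removed. Their proof uses two rounds of patching, followed by level lowering.

We keep the two-step plan of \cite{Tho26}. One first finds, over an extension of $F$, a modular representation $\rho_0$ congruent to $\rho$ modulo $p^n$. One then shows that this forces $\rho$ to be modular, for a value of $n$ that can be named before the extension is chosen. We carry out both steps differently.

For the second step, \cite{Tho26} controls the structure of Selmer groups up to uniformly bounded torsion, patches pseudodeformation rings and modular forms, finds a common irreducible component by a Hensel lemma in many variables, and descends using $q$-expansions on integral Hilbert modular varieties. Our argument (Theorem \ref{lifting}) stays at finite level and uses only definite quaternionic forms. It goes as follows.
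\begin{itemize}
\item We build an arc of Galois representations over $\cO[t]/(p^N,t^m(t-p))$, equal to $\rho_0$ at $t=0$ and to $\rho$ at $t=p$. Each order in $t$ costs a fixed number of Taylor--Wiles places. The ramification at the $j$th place is divisible by $p^{cj}$, where $c$ is a constant.
\item Let $\eta$ be a Hecke operator that kills the forms of minimal level, a module of rank $h$. Each Taylor--Wiles place causes a loss of $p^c$ when we compare levels, and the divisibility by $p^{cj}$ absorbs these losses. So $\eta^h$ deforms to a function $\Psi(t)$ which kills the forms along the arc, up to a bounded power of $p$, and satisfies $\Psi(p)=\eta(\rho)^h$.
\item Since $\rho_0$ is modular and rigid, the arc is modular to order $m$ at $t=0$. Hence $\Psi\in(p^m,t^m)$, and $p^m$ divides $\eta(\rho)^h$. As $m$ is arbitrary, $\eta(\rho)=0$.
\end{itemize}
The resulting $n$ is unaffected by unramified extensions of the fields $F_v$ for $v\mid p$. This shortens the first step too. The local points that we need come directly from Serre--Tate theory, with no use of Honda--Tate theory or the geometry of numbers.

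Several ideas are borrowed. Lifting one step at a time, with new auxiliary places at each step, comes from \cite{Ram02,KLR05,FKP21}. Proving modularity by $p$-adic approximation goes back to Khare \cite{Kha04}, and a loss per auxiliary place is also weighed against $p$-adic precision in \cite{DT26}. The treatment of Taylor--Wiles places with residually equal eigenvalues, by a Hecke operator that maps into the old forms, is due to Pan \cite{Pan22} and Newton--Thorne \cite{NT23}. The rigidity of $\rho_0$ is a case of the main result of \cite{NT23}; we include a short direct proof, by a reciprocity argument in the manner of \cite{Fla92}. No result of \cite{Tho26} or \cite{NT23} is used. The only modularity lifting theorem that we quote is a classical one, at an auxiliary prime $\ell\geq7$ where the Taylor--Wiles hypothesis holds.

\subsection{Notation}\label{notation}

Let $E/\bQ_p$ be a finite extension of degree $d$, with ring of integers $\cO$, and put $\cO_N=\cO/(p^N)$. The cyclotomic character is $\epsilon$. For a place $v$ of $F$ we have the groups $I_{F_v}\subset G_{F_v}\subset G_F$ and, if $v$ is finite, the residue field $k(v)$ of order $q_v$. Frobenius elements are \emph{arithmetic}, and correspond to uniformizers. We write $G_{F,T}$ for the Galois group of the maximal extension unramified outside $T$. In Theorem \ref{main}, `ordinary with Hodge--Tate weights $\{0,1\}$' means of the form $\sm{\psi_1}{*}{0}{\epsilon^{-1}\psi_2}$ with $\psi_1,\psi_2$ finitely ramified.

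Let $S=S_p\sqcup\Sigma\sqcup S_\infty$ be a finite set of places of a totally real field $F$, where $S_p$ and $S_\infty$ consist of all the $p$-adic and all the real places. Let $R$ be a local $\cO$-algebra, finitely generated as a module. For $v\in S$, we call a continuous representation $r:G_{F_v}\to\GL_2(R)$ \emph{standard} if in some basis of $R^2$ it has the form
\begin{equation}\label{shape}
\begin{pmatrix}\epsilon\psi&*\\0&\psi^{-1}\end{pmatrix},
\end{equation}
subject to the following conditions. If $v\nmid p$, then $\psi=1$. If $v\mid p$, then $\psi$ is unramified, and the extension class lies in the kernel $H^1_f(F_v,R(\epsilon\psi^2))$ of
\[ H^1(F_v,R(\epsilon\psi^2))\to H^1(I_{F_v},R(\epsilon))=(F_v^{\mathrm{ur}})^\times\mathbin{\widehat\otimes}R\xrightarrow{\ \mathrm{val}\ }R. \]
When $R=\cO$, the last condition says that $r$ is crystalline. Also, when $R=\cO$ the line spanned by the first basis vector is determined by $r$, and we call it $L_v(r)$. A representation of $G_{F,S}$ is \emph{standard} if it has determinant $\epsilon$ and is standard at each $v\in S$.

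All newforms are Hilbert cusp forms of parallel weight $2$ and trivial central character. We view their eigenvalues $a_v$ in $\overline{\bQ}_p$ by means of some $\iota$. A newform generating $\pi$ has a Galois representation $r_{\pi,\iota}\otimes\epsilon$, with determinant $\epsilon$ and Frobenius traces $a_v$, and we call such representations \emph{modular}. They are compatible with the local Langlands correspondence at $v\nmid p$ \cite{Car86,Tay89}. If $v\mid p$ is prime to the level and $a_v$ is a unit, they have the form \eqref{shape}, with $\psi$ unramified and $\psi^{-1}(\Frob_v)$ a root of $X^2-a_vX+q_v$ \cite{Wil88,Ski09}. We say \emph{modular of type $S$} if the level is $\prod_{v\in\Sigma}v$ and $a_v$ is a unit for every $v\mid p$.

\section{Commutative algebra}

We isolate three elementary lemmas, one for each stage of the argument sketched above.

\subsection{Coefficient rings for the arc}

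Fix an integer $b\geq1$. For $k\geq1$ let $B_k=\cO[t]/(t^k(t-p))$, augmented by $t\mapsto0$. Put
\[ e_1=p^{2b}t,\qquad e_j=p^{b(j+1)}t^{j-1}(t-p)\quad(j\geq2), \]
and let $R_k=\cO\oplus\cO e_1\oplus\dots\oplus\cO e_k\subset B_k$. For $0\leq i\leq b$ put $\delta_i=p^{b-i}e_{k+1}$ and
\[ R_k^{(i)}=\cO\oplus\cO e_1\oplus\dots\oplus\cO e_k\oplus\cO\delta_i\subset R_{k+1}. \]

\begin{lemma}\label{rings}
The modules $R_k$ and $R_k^{(0)}\subset\dots\subset R_k^{(b)}=R_{k+1}$ are local rings. The map $R_k^{(i)}\to R_k$ is surjective, and its kernel $\cO\delta_i$ is killed by the augmentation ideal. Evaluation at $t=0$ and $t=p$ identifies $R_1$ with $\{(x,y)\in\cO^2: x\equiv y\bmod p^{2b+1}\}$.
\end{lemma}

\begin{proof}
For $i,j\geq2$ we have
\[ e_1^2=p^be_2+p^{2b+1}e_1,\quad e_1e_j=p^be_{j+1},\quad e_ie_j=p^be_{i+j}-p^{2b+1}e_{i+j-1}. \]
All the coefficients are divisible by $p^b$, so the modules are subrings of the finite local $\cO$-algebras $B_k$ and $B_{k+1}$. The rest is clear, since $te_{k+1}=0$ in $B_{k+1}$.
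\end{proof}

\subsection{Deforming an annihilator}

\begin{lemma}\label{determinant}
Let $B$ be an Artinian local $\cO$-algebra, $\mathfrak n$ a proper ideal, and $L_0,\dots,L_s$ a sequence of $B$-modules. Suppose that $L_0$ is generated by $h$ elements and is killed by $\eta\in B$. Suppose that for $1\leq j\leq s$ there are an element $x_j\in p^{cj}\mathfrak n$ and a $B$-linear map $L_{j-1}\to L_j/x_jL_j$ whose cokernel is killed by $p^c$. Then $p^{cs}\Psi L_s=0$ for some $\Psi\in B$ with $\Psi\equiv\eta^h\bmod\mathfrak n$.
\end{lemma}

\begin{proof}
We construct maps $u_j:B^h\to L_j$ with cokernel killed by $p^{cj}$, and matrices $X_j\in M_h(B)$ with $u_jX_j=0$ and $X_j\equiv\eta\cdot1\bmod\mathfrak n$. Then $\Psi=\det X_s$ kills the image of $u_s$, which proves the lemma.

Take $u_0$ surjective and $X_0=\eta\cdot1$. For $j\geq1$, let $u_j$ be any lift of the composite $B^h\to L_{j-1}\to L_j/x_jL_j$, and write $x_j=p^{cj}y$ with $y\in\mathfrak n$. The cokernel $C$ of $u_j$ satisfies $p^{cj}C\subset x_jC=y\,p^{cj}C$. As $y$ is nilpotent, $p^{cj}C=0$. The image of $u_jX_{j-1}$ lies in $x_jL_j\subset y\,u_j(B^h)$, so $u_jX_{j-1}=y\,u_jZ$ for some matrix $Z$. Take $X_j=X_{j-1}-yZ$.
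\end{proof}

\subsection{Deforming an eigenfunctional}\label{functional-setup}

Let $\bT$ be a commutative $\cO$-algebra, $\Delta$ a finite abelian group, and $\cM$ a $\bT[\Delta]$-module which is free over $\cO[\Delta]$. Suppose given $P\in\bT$ such that $P\cM_\Delta$ is free of rank one over $\cO$, with generator $f_1$. Then $\bT$ acts on $f_1$ by a character $\theta_0:\bT\to\cO$. The formula $P\overline x=\lambda_1(x)f_1$ defines a $\theta_0$-equivariant surjection $\lambda_1:\cM\to\cO$.

Put $A_k=\cO_N[t]/(t^k)$. By a \emph{derivation} we mean an $\cO$-linear map $\partial:\bT\to\cO_N$ with $\partial(TT')=\partial(T)\theta_0(T')+\theta_0(T)\partial(T')$.

\begin{lemma}\label{functional}
Let $k\geq1$, let $\theta:\bT\to A_{k+1}$ be an $\cO$-algebra map congruent to $\theta_0$ modulo $t$, and let $\chi:\Delta\to1+tA_{k+1}$ be a character. Let $\lambda:\cM\to A_k$ be equivariant for $\theta$ and $\chi$. Then there are a $\chi$-equivariant lift $\lambda':\cM\to A_{k+1}$ of $\theta(P)\lambda$ and a derivation $\partial$, vanishing on $\ker\theta\cap\Ann\cM$, such that
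\begin{equation}\label{defect}
\lambda'\circ T-\theta(T)\lambda'=t^k\partial(T)\lambda_1\qquad(T\in\bT).
\end{equation}
\end{lemma}

\begin{proof}
By freeness, $\lambda$ has an $\cO$-linear, $\chi$-equivariant lift $\widetilde\lambda$. Write $\widetilde\lambda\circ T-\theta(T)\widetilde\lambda=t^k\mu_T$, with $\mu_T:\cM\to\cO_N$. The left side is $\chi$-equivariant, so $\mu_T$ factors through $\cM_\Delta$. Thus \eqref{defect} holds with $\lambda'=\widetilde\lambda\circ P$ and $\partial(T)=\mu_T(f_1)$. Since $\lambda_1$ is surjective and $\theta_0$-equivariant, the stated properties of $\partial$ follow from \eqref{defect}.
\end{proof}

\section{HBAVs}

In this section we construct the modular approximations.

\begin{theorem}\label{approx}
Suppose that $d\geq2$. Let $\rho:G_{F,S}\to\GL_2(\cO)$ be standard, and let $z\in G_F$ be such that $\rho(z)$ is scalar. There is an integer $\kappa\geq1$ with the following property. For every $n\geq1$, there are a finite totally real extension $F'/F$ and a representation $\rho_0:G_{F',S'}\to\GL_2(\cO)$, where $S'$ is the set of places above $S$, such that:
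\begin{enumerate}
\item $\rho_0$ is standard, and modular of type $S'$;
\item $\rho_0\equiv\rho|_{G_{F'}}\bmod p^n$, and $G_{F'}$ and $G_F$ have the same image in $\GL_2(\cO_n)$;
\item the local extensions of $F'/F$ are unramified above $S_p$, and Galois of degree dividing $\kappa$ above $\Sigma$;
\item the image of $\rho_0$ contains a scalar congruent to $\rho(z)^\kappa$ modulo $p^n$.
\end{enumerate}
\end{theorem}

We follow the method of \cite{Tay02}, which rests on two known results. The first is Moret-Bailly's theorem \cite{MB89}, in the form of \cite[Proposition 3.1.1]{BLGGT}. The second is a special case of \cite[Theorem 3.5.5]{Kis09}.

\begin{theorem}\label{MB}
Let $Y$ be a smooth, geometrically connected variety over a number field $F$, and let $K/F$ be a finite Galois extension. For $v$ in a finite set of places, let $L_v/F_v$ be a finite Galois extension and let $\Omega_v\subset Y(L_v)$ be non-empty, open and Galois stable. Then there are a finite extension $F_1/F$, linearly disjoint from $K$, and a point of $Y(F_1)$, such that at each place above each of these $v$ the completion of $F_1$ is $L_v$ and the point lies in $\Omega_v$.
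\end{theorem}

\begin{theorem}\label{Kisin}
Let $F$ be totally real and let $\ell\geq7$ be prime. Let $r,r':G_F\to\GL_2(\overline{\bQ}_\ell)$ be continuous, ramified at finitely many places, of cyclotomic determinant, and ordinary Barsotti--Tate at all places above $\ell$. Suppose that $\overline r\cong\overline r'$ and that this representation is irreducible on $G_{F(\zeta_\ell)}$. If $r'$ is modular, so is $r$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{approx}]
Choose a totally real field $M$ with $M\otimes\bQ_p\cong E$. An HBAV will be an abelian scheme $A$ of dimension $d$, with an action of $\cO_M$ and an identification of its ordered polarization module with the inverse different \cite[\S1]{Rap78}. An example is $C\otimes\cO_M$, for any elliptic curve $C$. The Weil pairing identifies $\wedge^2_{\cO_M}A[j]$ with $\cO_M\otimes\mu_j$.

Let $C/\bQ$ be a CM elliptic curve of conductor $27$ or $32$, chosen to have good reduction at $p$. Let $\ell\geq7$ be a prime which splits in its CM field, is unramified in $F$ and $M$, and lies below no place of $S$. The inertia groups above $\ell$ in $G_F$ generate a full split Cartan subgroup of $\GL(C[\ell])$, and complex conjugation swaps its two eigenlines. So $C[\ell]$ is absolutely irreducible on $G_{F(\zeta_\ell)}$. Put $\kappa=24\,|\GL_2(\cO_M/\ell)|^2$.

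Now fix $n$. Let $Y/F$ classify HBAVs $A$ with symplectic isomorphisms
\[ A[p^n]\cong\rho\bmod p^n,\qquad A[\ell]\cong C[\ell]\otimes\cO_M. \]
It is a twist of a connected Hilbert modular variety, so it is smooth and geometrically connected of dimension $d$. Its Baily--Borel compactification $\overline Y/F$ is projective, and $\overline Y-Y$ is finite.

Choose a place $u\notin S$, prime to $6\ell$, with $\rho(\Frob_u)\equiv\rho(z)\bmod p^n$. Let $S_1$ be a finite set of places containing $S$, $u$ and the places above $\ell$. We take it so large that $Y\subset\overline Y$ and the universal abelian scheme over $Y$ spread out over the $S_1$-integers, with $\overline Y$ projective and $\overline Y-Y$ finite over the base.

\emph{Local points.} For $v\in S_1$ we give a field $L_v$ and a condition defining $\Omega_v$. These conditions depend only on the reduction of $A$, so they are open and Galois stable. We must check that they can be met.

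(a) If $v\in\Sigma$ we ask for split toric reduction, and if $v$ is real we ask nothing. In both cases $\rho\bmod p^n$ is given on $G_{F_v}$ by a class in $H^1(F_v,\cO_n(\epsilon))=F_v^\times\otimes\cO_M/p^n$. Represent it by $q\in F_v^\times\otimes\cO_M$. After multiplying $q$ by $x^{p^n}\otimes1$ with $|x|_v$ small, we may assume that $-\log|q|_v\in\mathbb{R}\otimes M$ is totally positive. The analytic quotient $A=(\mathbb{G}_m\otimes\cO_M)/q^{\cO_M}$ is then an HBAV over $F_v$ with the required $p^n$-torsion (see \cite[\S2]{Rap78} for finite $v$). If $v\in\Sigma$, let $L_v$ be the splitting field of $A[\ell]\oplus C[\ell]$; its degree divides $\kappa$. If $v$ is real, take $L_v=\mathbb{R}$. The level $\ell$ structure then exists because complex conjugation acts on both sides as $\operatorname{diag}(-1,1)$ in a symplectic basis.

(b) If $v\mid p$ we ask for good ordinary reduction. Let $\breve F_v$ be the completion of $F_v^{\mathrm{ur}}$, with maximal ideal $\mathfrak m$, and let $C_0$ be an ordinary elliptic curve over its residue field. By Serre--Tate theory \cite{Kat81}, the lifts of the HBAV $C_0\otimes\cO_M$ are parametrized by $(1+\mathfrak m)\otimes_{\bZ_p}\cO$. The Tate module of a lift is the extension of $\cO$ by $\cO(\epsilon)$ given by the Kummer class of its parameter. Since $\rho$ is standard, some lift has $p^n$-torsion $\rho|_{I_{F_v}}\bmod p^n$. Both $\ell$-torsion modules are unramified, so we obtain a point of $Y(\breve F_v)$. As $Y$ is smooth, $Y(F_v^{\mathrm{ur}})$ is dense in $Y(\breve F_v)$. We may therefore take $L_v/F_v$ finite and unramified.

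(c) If $v=u$, let $L_u$ be unramified of degree $\kappa$. We ask for good reduction, with Frobenius endomorphism $q_u^{\kappa/2}$. This holds for $C_u\otimes\cO_M$, where $C_u/F_u$ is an elliptic curve with good supersingular reduction, because $24\mid\kappa$. The level structures exist because $\Frob_u^\kappa$ acts trivially on both $\ell$-torsion modules, and $\rho(\Frob_u^\kappa)\equiv\rho(z)^\kappa\equiv q_u^{\kappa/2}\bmod p^n$.

(d) At the other places of $S_1$ we ask for good reduction, ordinary if $v\mid\ell$. Here $C\otimes\cO_M$ gives a point over any sufficiently large $L_v$.

\emph{A global point.} Let $K/F$ be cut out by $\rho\bmod p^n$ and $C[\ell]$. Theorem \ref{MB} gives a totally real field $F_1$ and a point $P_1\in Y(F_1)$. To exclude bad reduction outside $S_1$, we apply it again on a complete subvariety. By Bertini's theorem, a general hypersurface of large degree through $P_1$ misses the cusps and cuts out a smooth, geometrically connected, projective variety $Z\subset Y_{F_1}$, of dimension $d-1\geq1$.

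Let $\mathcal Z$ be the closure of $Z$ in our model of $\overline Y_{F_1}$. It meets the cusps only above a finite set $S_2$ of places of $F_1$. For $v\in S_2$, the fibre of $\mathcal Z$ has positive dimension, so it has a closed point which is not a cusp. By flatness, this lifts to a point of $Z$ with good reduction over some finite Galois extension of $F_{1,v}$.

Apply Theorem \ref{MB} to $Z/F_1$, avoiding $KF_1$. At $S_2$ we ask for good reduction. Above $S_1$ we take trivial local extensions and the conditions (a)--(d), which $P_1$ satisfies. We obtain a totally real field $F'$, linearly disjoint from $K$ over $F$, and an HBAV $A/F'$. It has good reduction at all the remaining places as well, since $\mathcal Z$ is proper.

Let $\rho_0=T_pA$, in a basis lifting the level structure. It is standard, and (2)--(4) hold by construction. The curve $C_{F'}$ has CM, so it is modular. By Theorem \ref{Kisin}, $T_\lambda A$ is modular for a prime $\lambda\mid\ell$ of $M$. Hence $\rho_0$ is modular, since both have the same Frobenius traces in $M$. Local--global compatibility for $T_\lambda A$ and $T_pA$ shows that the level is the product of the places above $\Sigma$. For $v\mid p$ it shows that $a_v$ is the trace of Frobenius on the ordinary reduction of $A$, which is a unit.
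\end{proof}

\section{Modularity}

The following theorem is our substitute for \cite[Theorem 4.1]{Tho26}. We write $W$ for the module of trace zero matrices in $M_2(\cO)$.

\begin{theorem}\label{lifting}
Let $F$ be totally real of even degree. Let $\rho_0,\rho:G_{F,S}\to\GL_2(\cO)$ be standard, with $\rho\otimes E$ absolutely irreducible. Let $c\geq1$ be an integer, put $b=(d+4)c$, and suppose that:
\begin{enumerate}
\item $\rho_0$ is modular of type $S$.
\item There is $\sigma\in G_F$ such that $\rho_0(\sigma)$ has eigenvalues $\alpha,\alpha^{-1}\in\cO$ with $2(\alpha-\alpha^{-1})^2\mid p^c$, and the $\cO$-span of the $\rho_0(G_F)$-conjugates of $J=\rho_0(\sigma)-\rho_0(\sigma)^{-1}$ contains $p^cW$.
\item There is $z\in G_F$ such that $\rho_0(z)$ is scalar and $(\epsilon(z)-1)\mid p^c$.
\item Modulo $p^{2b+1}$ we have $\rho\equiv\rho_0$, and $L_v(\rho)\equiv L_v(\rho_0)$ for all $v\in S$.
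\end{enumerate}
Then $\rho$ is modular.
\end{theorem}

The proof takes up the rest of this section. Fix an integer $m\geq1$, the order of the arc. Let $N>c$ be an integer, to be taken large once $m$ is fixed, and put $\nu=p^{4dmN}$. Let $G_F$ act on $W$ by conjugation through $\rho_0$, and put $W^*=\Hom_\cO(W,\cO(\epsilon))$. A subscript $N$ or $E$ on these modules means tensor product with $\cO_N$ or $E$. We use Tate duality, Poitou--Tate duality and the Euler characteristic formulae as in \cite[Chapter I]{Mil06}. By (2), $\rho_0(\cO[G_F])$ has finite index in $M_2(\cO)$.

\subsection{Taylor--Wiles places}

A \emph{Taylor--Wiles place} is a place $w\notin S$, with a choice of decomposition group and of a Frobenius lift $\phi_w$, such that
\[ q_w\equiv1\bmod\nu^2,\qquad\rho_0(\phi_w)\equiv\rho_0(\sigma)\bmod p^N. \]
Let $\tau_w\in I_{F_w}$ lift a generator of tame inertia. By Hensel's lemma, $\rho_0(\phi_w)$ has eigenvalues $\alpha_w,\beta_w\in\cO$, and both $\alpha_w-\beta_w$ and $\alpha_w^2-1$ have the same valuation as $\alpha-\alpha^{-1}$.

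If $x:G_{F_w}\to W_N$ is a cocycle, the tame relation shows that $x(\tau_w)$ commutes with $\rho_0(\phi_w)$, hence with $J$. Now $XJ+JX=\tr(XJ)$ for $X\in W_N$, and $J^2=(\alpha-\alpha^{-1})^2$. Therefore
\begin{equation}\label{inertia}
2(\alpha-\alpha^{-1})^2\,x(\tau_w)=\tr(x(\tau_w)J)\,J.
\end{equation}

\begin{lemma}\label{chebotarev}
Let $H=\ker\rho_0\subset G_F$.
\begin{enumerate}
\item Let $y$ be a cocycle on $G_F$ with values in $W^*$ or $W_N^*$. If $\gamma\mapsto y(\gamma)(J)$ is constant on $H\sigma$, then $p^{2c}y$ is a coboundary.
\item A class in $H^2(F,W_N)$ which is trivial at every place is killed by $p^{2c}$.
\item Let $T\supset S$ be a finite set of places, and let $x_v\in H^1(F_v,W_N)$ for $v\in T$. There are a set $Q$ of $d+1$ Taylor--Wiles places outside $T$ and a class in $H^1(G_{F,T\cup Q},W_N)$ which restricts to $p^{2c}x_v$ at each $v\in T$.
\end{enumerate}
\end{lemma}

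\begin{proof}
(1) The group $H$ acts trivially on $W^*$, because $\det\rho_0=\epsilon$. Thus $y(h\sigma)=y(h)+y(\sigma)$ for $h\in H$, and $y(H)$ is a $G_F$-stable group of functionals vanishing on $J$. By hypothesis (2), $p^cy$ vanishes on $H$, so it is inflated from $\rho_0(G_F)$. The element $\rho_0(z)$ is central in this group and acts on $W^*$ by $\epsilon(z)$. So $\epsilon(z)-1$ kills the cohomology of this group.

(2) By duality, it suffices to show that $p^{2c}$ kills every locally trivial class $y\in H^1(F,W_N^*)$. For $\gamma\in H\sigma$ we have $\epsilon(\gamma)=1$ and $\gamma J=J$, so $\mu_\gamma(y)=y(\gamma)(J)$ depends only on the class of $y$. By Chebotarev's theorem, there are infinitely many Taylor--Wiles places $w$ such that $\mu_\gamma(y)=y(\phi_w)(J)$ for all $y$ in a given finite set. This value is zero if $y$ is trivial at $w$. Now apply (1).

(3) Consider the functional $\mu(y)=\sum_{v\in T}\langle x_v,y\rangle_v\in\cO_N$ on the finite module $H^1(G_{F,T},W_N^*)$. The functionals $\mu_{h\sigma}-\mu_\sigma$, for $h\in H$, form an additive group. By (1), their common kernel is killed by $p^{2c}$, so $p^{2c}\mu$ lies in their $\cO$-span. If $a_1,\dots,a_d$ is a $\bZ_p$-basis of $\cO$, we can therefore write
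\[ p^{2c}\mu=\sum_{i=1}^da_i(\mu_{h_i\sigma}-\mu_\sigma). \]
Choose $Q$ to represent $\sigma,h_1\sigma,\dots,h_d\sigma$ as in the proof of (2). A class in $H^1(G_{F,T\cup Q},W_N^*)$ which is trivial at $Q$ comes from $G_{F,T}$, and is killed by the functional $p^{2c}\mu$. The Poitou--Tate sequence now gives the result.
\end{proof}

\subsection{An arc through $\rho_0$ and $\rho$}

Let $R$ be a finite local $\cO_N$-algebra with an augmentation $R\to\cO_N$ whose kernel $I$ has at most $p^{dmN}$ elements. Then the order of $1+M_2(I)$ divides $\nu$. Let $Q$ be a finite set of Taylor--Wiles places. A continuous lift $r:G_{F,S\cup Q}\to\GL_2(R)$ of $\rho_0\bmod p^N$ is \emph{$Q$-admissible} if it has determinant $\epsilon$, is standard at each $v\in S$, and satisfies, for each $w\in Q$,
\begin{equation}\label{admissible}
r(\tau_w)=\bigl(1+y_wr(\phi_w)\bigr)\bigl(1+y_wr(\phi_w)^{-1}\bigr)^{-1}\quad\text{for some }y_w\in I.
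\end{equation}

\begin{lemma}\label{local}
Let $R'\to R$ be a surjection of such augmented algebras, and let $r$ be $Q$-admissible over $R$. For every place $v$, the restriction $r|_{G_{F_v}}$ has a lift to $R'$ of determinant $\epsilon$ which satisfies the same local condition. For $w\in Q$ we may use any lift of $y_w$.
\end{lemma}

\begin{proof}
For $v\notin S\cup Q$, lift the image of Frobenius. For $w\in Q$, lift $r(\phi_w)$ to a matrix of determinant $1=q_w$, and define the image of $\tau_w$ by \eqref{admissible}. That matrix has determinant $1$, commutes with the image of $\phi_w$, and has order dividing $\nu$. So the tame relation holds.

For $v\in S$, lift the basis and the character $\psi$ in \eqref{shape}. Coboundaries lift, so it remains to lift the extension class. If $v\nmid p$, we use $H^1(F_v,R(\epsilon))=F_v^\times\otimes R$. If $v\mid p$, we use that $X\mapsto H^1_f(F_v,X(\epsilon))$ is right exact on finite unramified modules \cite[Lemma 2.4.2]{Kis09}. (Indeed, its Tate dual is $\Hom(I_{F_v},X^\vee)^{G_{F_v}}$, which is left exact in $X^\vee$.)
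\end{proof}

From now on $B=B_m/(p^N)=\cO_N[t]/(t^m(t-p))$ and $s=(d+1)(m-1)$.

\begin{proposition}\label{arc}
There are a set $Q=\{w_1,\dots,w_s\}$ of Taylor--Wiles places and a $Q$-admissible lift $r$ over $B$ such that
\[ r\equiv\rho_0\bmod p^{2b}t,\qquad r\equiv\rho\bmod(t-p),\qquad y_{w_j}\in p^{cj}(t-p)B. \]
\end{proposition}

\begin{proof}
We use the rings of Lemma \ref{rings}, and from the second paragraph on we take them all modulo $p^N$. By hypothesis (4), the pair $(\rho_0,\rho)$ is a representation $r_1$ over $R_1$, and the lines $L_v(\rho_0)$ and $L_v(\rho)$ glue to a line over $R_1$. So $r_1$ is standard, the remaining conditions being equations which can be checked in $\cO\times\cO$.

Suppose that $k<m$ and that $r_k$ is a $Q_k$-admissible lift over $R_k$, where $Q_1=\emptyset$. At each place $v$, choose a local lift $r_v$ of $r_k$ over $R_k^{(0)}$ by Lemma \ref{local}. The obstruction to lifting $r_k$ to a representation of $G_F$ over $R_k^{(0)}$, of determinant $\epsilon$, is then a locally trivial class in $H^2(F,W_N)$. Passing to $R_k^{(2c)}$ multiplies it by $p^{2c}$, since $\delta_0=p^{2c}\delta_{2c}$. By Lemma \ref{chebotarev}(2), there is a lift $r'$ over $R_k^{(2c)}$. It is unramified outside some finite set $T\supset S\cup Q_k$.

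For $v\in T$, write $r_v=(1+\delta_{2c}x_v)r'$, with $x_v$ a local cocycle. Lemma \ref{chebotarev}(3) provides $d+1$ new places, which we add to $Q_k$ to form $Q_{k+1}$, and a global cocycle $x$. Put $r_{k+1}=(1+\delta_{4c}x)r'$. We regard it as a representation over $R_{k+1}=R_k^{(b)}$, noting that $b\geq5c$. At each $v\in T$ it is conjugate to $r_v$; in particular it is unramified outside $S\cup Q_{k+1}$. At a new place $w$, \eqref{inertia} gives $p^cx(\tau_w)=aJ$ for some $a\in\cO_N$. So $r_{k+1}(\tau_w)=1+a\delta_{5c}J$, which is \eqref{admissible} with $y_w=a\delta_{5c}$. Thus $r_{k+1}$ is $Q_{k+1}$-admissible.

Let $r$ be the image of $r_m$ over $B$, and list $Q=Q_m$ in order of appearance. The two congruences hold because $r_m$ lifts $r_1$. If $w_j\in Q_{k+1}-Q_k$, then $y_{w_j}$ lies in the kernel of $R_m\to R_k$, which is spanned by $e_{k+1},\dots,e_m$. Its image in $B$ is therefore divisible by $p^{bk}(t-p)$, and $bk\geq c(d+1)k\geq cj$.
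\end{proof}

\subsection{Quaternionic forms}

Let $D$ be the quaternion algebra over $F$ ramified exactly at the real places, and identify $(D\otimes\mathbb{A}_F^\infty)^\times$ with $\GL_2(\mathbb{A}_F^\infty)$. Let $Q$ be any finite set of Taylor--Wiles places. For $w\in Q$, let $\Delta_w$ be the quotient of $k(w)^\times$ of order $\nu$, and put $\Delta_Q=\prod_w\Delta_w$. Let $V_0(Q)\subset\GL_2(\widehat\cO_F)$ consist of the matrices that are upper triangular modulo each place of $\Sigma\cup Q$. The ratio of the diagonal entries defines a map $V_0(Q)\to\Delta_Q$, with kernel $V_1(Q)$. Consider the $\cO$-valued functions on the finite set
\[ D^\times\backslash\GL_2(\mathbb{A}_F^\infty)/(\mathbb{A}_F^\infty)^\times V_1(Q), \]
and let $\cM_Q$ be the largest direct summand on which $T_v$ is invertible for all $v\mid p$.

The stabilizers for the action of $\Delta_Q$ on this set are images of subgroups of the groups $\bigl((\mathbb{A}_F^\infty)^\times V_0(\emptyset)\cap g^{-1}D^\times g\bigr)/F^\times$, under maps which factor through $\prod_wk(w)^\times$. These groups are finite of bounded order \cite[\S1]{Tay06}. We take $N$ so large that the $p$-parts of their orders divide $\nu$. As $\nu^2\mid q_w-1$, the stabilizers are then trivial, and $\cM_Q$ is free over the local ring $\cO[\Delta_Q]$. We identify its coinvariants under $\Delta_w$ or $\Delta_Q$ with its invariants, by summing over the group.

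The operators $T_v$, for $v\notin S\cup Q$, act semisimply. By the Jacquet--Langlands correspondence, each system of eigenvalues comes from a newform or from a character of the reduced norm. So it has a Galois representation of determinant $\epsilon$, which in the second case is $\chi\epsilon\oplus\chi$ with $\chi^2=1$ and $\chi$ unramified above $p$. These representations, like the admissible lifts, kill the following elements of $\cO[G_F]$:
\begin{equation}\label{ordinary}
(\gamma-\epsilon(\gamma))(\gamma'-1)\qquad(\gamma,\gamma'\in I_{F_v},\ v\mid p).
\end{equation}
By Chebotarev's theorem, their traces define a continuous function $g\mapsto T(g)$ from $G_{F,S\cup Q}$ to the algebra generated by the $T_v$, with $T(\Frob_v)=T_v$.

For $w\in Q$, let $\varpi_w,u_w\in F_w^\times$ correspond to $\phi_w,\tau_w$ under class field theory. Let $U_w=\sum_{a\in k(w)}\sm{\varpi_w}{a}{0}{1}$ and $\dw=\sm{u_w}{0}{0}{1}$, acting by right translation; the operator $\dw$ generates $\Delta_w$. Let $\bT_Q$ be the polynomial ring over $\cO$ on symbols $T(g)$, $U_w$, $\dw$, for $g\in G_F$ and $w\in Q$. It acts on $\cM_Q$, and the elements
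\begin{equation}\label{relations}
\begin{gathered}
\dw^\nu-1,\qquad U_w^2-T(\phi_w)U_w+q_w,\\
(\dw U_w)^2-T(\tau_w\phi_w)\dw U_w+q_w
\end{gathered}
\end{equation}
act as zero. Indeed, each local component at $w$ is a subquotient of a principal series attached to tame characters $\mu,\mu^{-1}$. On its $V_1(Q)_w$-invariants, the $U$-operator of a uniformizer $\varpi$ is killed by the polynomial with roots $q_w^{1/2}\mu(\varpi)^{\pm1}$. By local--global compatibility, these roots are the eigenvalues of the corresponding Frobenius lift.

Define $\theta_0:\bT_Q\to\cO$ by $T(g)\mapsto\tr\rho_0(g)$, $U_w\mapsto\alpha_w$ and $\dw\mapsto1$.

\begin{lemma}\label{old}
\begin{enumerate}
\item For $w\in Q$ we have $(U_w^2-1)\cM_Q^{\Delta_w}\subset\cM_{Q-\{w\}}+U_w\cM_{Q-\{w\}}$.
\item There is $P\in\bT_Q$ such that $P\cM_Q^{\Delta_Q}$ is free of rank one over $\cO$, with $\bT_Q$ acting by $\theta_0$, and such that the valuation of $\theta_0(P)$ is bounded in terms of $\rho_0$, $c$ and $|Q|$ alone.
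\end{enumerate}
\end{lemma}

\begin{proof}
(1) On forms of Iwahori level at $w$ we have the involution $\omega=\sm{0}{1}{\varpi_w}{0}$, and the trace $\Tr=1+\sum_a\sm{a}{1}{1}{0}=1+U_w\omega$, which takes values in $\cM_{Q-\{w\}}$. Then $U_w^2-1=U_w\Tr\omega-\Tr$.

(2) By hypothesis (1) and multiplicity one, the $\theta_0$-eigenspace of $\cM_\emptyset$ is a line $\cO f$. Fix $P_0\in\bT_\emptyset$ with $P_0\cM_\emptyset\subset\cO f$ and $\theta_0(P_0)\neq0$. Put
\[ P=P_0\prod_{w\in Q}(U_w-\beta_w)(U_w^2-1). \]
The identity in (1), applied at each $w$, shows that $\prod_w(U_w^2-1)$ maps $\cM_Q^{\Delta_Q}$ into $\cO[U_w:w\in Q]\,\cM_\emptyset$. So $P\cM_Q^{\Delta_Q}$ lies in the span of $f'=\prod_w(U_w-\beta_w)f$, on which $\bT_Q$ acts by $\theta_0$. We have $f'\neq0$, because the local components of $f$ are infinite-dimensional. Finally $Pf'=\theta_0(P)f'$, and $\theta_0(P)$ divides $p^{c|Q|}\theta_0(P_0)$.
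\end{proof}

We are thus in the setting of \S\ref{functional-setup}, and have a functional $\lambda_1:\cM_Q\to\cO$.

\subsection{Rigidity}

Let $A$ be $\cO$, $\cO_N$ or $E/\cO$. We call a cocycle $x$ with values in $W\otimes A$ \emph{ordinary} if the linear extension of $g\mapsto x(g)\rho_0(g)$ kills the elements \eqref{ordinary}. This makes sense for global cocycles, and for cocycles on $G_{F_v}$ with $v\mid p$. Coboundaries are ordinary.

We say that an $\cO$-algebra map $\theta:\bT_Q\to R$ lifting $\theta_0\bmod p^N$ is \emph{of Galois type} if it kills the elements \eqref{relations}, and $\theta(T(g))=\tr r(g)$ for some $Q$-admissible lift $r$ over $R$.

\begin{lemma}\label{cocycle}
There is an integer $a\geq0$, depending only on $\rho_0$, with the following property. Let $\theta$ be of Galois type, and let $\partial$ be a derivation vanishing on $\mathcal I=\ker\theta\cap\Ann\cM_Q$. Then there is an ordinary cocycle $x:G_{F,S\cup Q}\to W_N$ such that, for $g\in G_F$ and $w\in Q$,
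\[ \tr(x(g)\rho_0(g))=p^{8a}\partial T(g),\qquad\tr(x(\tau_w)J)=2p^{8a}(\alpha_w-\beta_w)\,\partial\dw. \]
\end{lemma}

\begin{proof}
We recover matrices from traces by means of a complex conjugation $\mathsf c$, as in \cite{Wil88}. Let $r'$ be either the lift attached to $\theta$ or the representation of an eigenform in $\cM_Q\otimes\overline{\bQ}_p$. A polynomial in the $T(g)$ lies in $\mathcal I$ if it vanishes on $\tr r'$ for all these $r'$. In each case $r'(1+\mathsf c)$ is conjugate to $\sm{0}{*}{0}{2}$, so it is the product $\mathbf{u}\mathbf{v}$ of a column and a row.

Given $g_1,g_2,h_1,h_2\in\cO[G_F]$, let $C$ be the matrix with rows $\mathbf{v}r'(h_i)$ and $C'$ the matrix with columns $r'(g_j)\mathbf{u}$. Fix these four elements so that $C=C'=p^a\cdot1$ when $r'=\rho_0$; this is possible for some $a$. Extend $T$ linearly to $\cO[G_F]$, and define over $\bT_Q$
\[ \mathbf A(g)=\bigl(T((1+\mathsf c)h_igg_j)\bigr)_{i,j},\quad\mathbf d=\det\mathbf A(1),\quad\mathbf r(g)=\mathbf A(g)\mathbf A(1)^{\mathrm{adj}}. \]
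At $r'$, the matrix $\mathbf A(g)$ becomes $Cr'(g)C'$, and $\mathbf r(g)$ becomes $\det(C')\,Cr'(g)C^{\mathrm{adj}}$. So modulo $\mathcal I$, the map $\mathbf r$ kills the elements \eqref{ordinary}, and for $g,h\in G_F$ we have
\[ \mathbf r(g)\mathbf r(h)=\mathbf d\,\mathbf r(gh),\quad\tr\mathbf r(g)=\mathbf d\,T(g),\quad\det\mathbf r(g)=\mathbf d^2\epsilon(g). \]
Also $\theta_0(\mathbf d)=p^{4a}$ and $\theta_0(\mathbf r(g))=p^{4a}\rho_0(g)$. Put $X(g)=p^{4a}\bigl(\partial\mathbf r(g)-\partial(\mathbf d)\rho_0(g)\bigr)$. Applying $\partial$ to the three identities gives
\begin{gather*}
X(gh)=X(g)\rho_0(h)+\rho_0(g)X(h),\\
\tr X(g)=p^{8a}\partial T(g),\qquad\tr(X(g)\rho_0(g)^{-1})=0.
\end{gather*}
Thus $x=X\rho_0^{-1}$ is an ordinary cocycle satisfying the first formula. It is continuous and factors through $G_{F,S\cup Q}$, because the same is true of $T$ with values in the finitely generated $\cO$-module $\bT_Q/\mathcal I$.

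Applying $\partial$ to \eqref{relations} gives
\begin{equation}\label{dU}
\begin{aligned}
\alpha_w\,\partial T(\phi_w)&=(\alpha_w-\beta_w)\,\partial U_w,\\
\partial T(\tau_w\phi_w)-\partial T(\phi_w)&=(\alpha_w-\beta_w)\,\partial\dw.
\end{aligned}
\end{equation}
The second formula follows, since $X(\tau_w\phi_w)-X(\phi_w)=x(\tau_w)\rho_0(\phi_w)$, and $J-2\rho_0(\phi_w)$ is scalar modulo $p^N$.
\end{proof}

The constant in the next proposition may depend on $F$ in any way. It plays no part in the congruence required by Theorem \ref{lifting}.

\begin{proposition}\label{rigid}
There is an integer $e\geq0$, independent of $N$, such that $p^ex$ is a coboundary for every ordinary cocycle $x:G_{F,S}\to W_N$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be $G_{F,S}$, or $G_{F_v}$ with $v\mid p$, and let $Z(A)$ be the module of ordinary cocycles $\Gamma\to W\otimes A$. Then $Z(\cO_N)=Z(E/\cO)[p^N]$ is finite and $Z(\cO)=\varprojlim Z(\cO_N)$. So $Z(E/\cO)$ is the sum of a divisible module and a finite one. Choose $e$ such that $p^e$ kills the finite part for each $\Gamma$. Then every element of $p^eZ(\cO_N)$ lifts to $Z(\cO)$.

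For $v\mid p$, let $\mathcal L_v\subset H^1(F_v,W_E)$ be spanned by the ordinary cocycles with values in $W$. For the other $v\in S$, both $H^1(F_v,W_E)$ and $H^1(F_v,W_E^*)$ vanish. For $v\in\Sigma$ this is because $\rho_0|_{G_{F_v}}$ is a non-split extension of $1$ by $\epsilon$, so that both modules have no invariants. It now suffices to show that the Selmer group $H^1_{\mathcal L}(G_{F,S},W_E)$ is zero.

Let $v\mid p$, and let $\psi$ be the character of $\rho_0$ in \eqref{shape}. Then $\psi^2\neq1$, since $a_v\neq\pm(1+q_v)$ for a cusp form. Consider a lift of $\rho_0|_{G_{F_v}}$ to $E[t]/(t^2)$, of determinant $\epsilon$, which kills \eqref{ordinary}. It again has the form \eqref{shape}, with an unramified character in place of $\psi$. Indeed, the sum of the images of the $\gamma'-1$ is $G_{F_v}$-stable, and it is the $\epsilon(\gamma)$-eigenline of any $\gamma\in I_{F_v}$ with $\epsilon(\gamma)\neq1$. The line and the character contribute one parameter each. The upper right entry contributes at most $\dim Z^1(F_v,E(\epsilon\psi^2))=1+[F_v:\bQ_p]$. Dividing by coboundaries, we get
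\[ \dim\mathcal L_v-\dim H^0(F_v,W_E)\leq[F_v:\bQ_p]. \]
The corresponding difference is $0$ at $v\in\Sigma$ and $-1$ at each real place, and $W_E$ and $W_E^*$ have no global invariants. The Greenberg--Wiles formula (see \cite[Proposition 1.6]{Wil95}) therefore gives $\dim H^1_{\mathcal L}(W_E)\leq\dim H^1_{\mathcal L^\perp}(W_E^*)$.

Suppose that a cocycle $y:G_{F,S}\to W^*$ has non-zero class in $H^1_{\mathcal L^\perp}(W_E^*)$. By Lemma \ref{chebotarev}(1), $y(\gamma)(J)\neq0$ for some $\gamma\in H\sigma$. For each large $N$, choose a Taylor--Wiles place $w$ with $y(\phi_w)\equiv y(\gamma)\bmod p^N$, and let $Q=\{w\}$. Apply Lemma \ref{functional} with $k=1$, $\lambda=\lambda_1$, the constant map $\theta=\theta_0$, and $\chi(\dw)=1+t$. Taking $T=\dw$ in \eqref{defect} shows that $\partial\dw=\theta_0(P)$. Let $x$ be the cocycle given by Lemma \ref{cocycle}.

Since $y$ is unramified at $w$, the Tate pairing $\langle x,y\rangle_w$ is a unit multiple of $y(\phi_w)(x(\tau_w))$. By \eqref{inertia}, it divides
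\[ 2p^{8a}(\alpha_w-\beta_w)\,\theta_0(P)\,y(\gamma)(J) \]
in $\cO_N$, and the valuation of this element is bounded independently of $N$. On the other hand, a power of $p$ independent of $N$ kills $\langle x,y\rangle_v$ for every $v\in S$. For $v\mid p$ this holds because $p^ex$ lifts to a class in $\mathcal L_v$, and for the other $v$ because $y$ is locally torsion. For large $N$, this contradicts the reciprocity law $\sum_v\langle x,y\rangle_v=0$.
\end{proof}

\begin{proposition}\label{germ}
Let $|Q|=s$, and let $\theta:\bT_Q\to A_m=\cO_N[t]/(t^m)$ be of Galois type. There is a $\theta$-equivariant map $\lambda_m:\cM_Q\to A_m$ with $\lambda_m\equiv\xi\lambda_1\bmod t$, where $\xi\in\cO$ has valuation bounded independently of $N$, $Q$ and $\theta$.
\end{proposition}

\begin{proof}
Suppose that $k<m$ and that $\lambda_k:\cM_Q\to A_k$ is $\theta$-equivariant. Apply Lemma \ref{functional} with $\chi(\dw)=\theta(\dw)$. We obtain $\lambda'$ and $\partial$, and $\partial\dw=0$ for all $w\in Q$. Let $x$ be the cocycle of Lemma \ref{cocycle}. By \eqref{inertia}, $p^cx$ is unramified at $Q$, so $p^{c+e}x$ is a coboundary by Proposition \ref{rigid}. Hence $p^{c+e+8a}$ kills every $\partial T(g)$. By \eqref{dU}, $p^{e'}\partial=0$ with $e'=2c+e+8a$. Thus $\lambda_{k+1}=p^{e'}\lambda'$ is $\theta$-equivariant. Starting from $\lambda_1$, we arrive at $\lambda_m$ with $\xi=(p^{e'}\theta_0(P))^{m-1}$.
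\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Let $\eta\in\bT_\emptyset$ kill $\cM_\emptyset$, and let $\eta(\rho)$ be its image under $T(g)\mapsto\tr\rho(g)$. It suffices to show that $\eta(\rho)=0$ for every such $\eta$. For then $\tr\rho$ is a system of eigenvalues occurring in $\cM_\emptyset$, and it comes from a newform because $\rho$ is absolutely irreducible. Let $h$ be the rank of $\cM_\emptyset$.

Take $Q$ and $r$ as in Proposition \ref{arc}. We have $r\equiv\rho_0\bmod p^{2b}t$ and $(\alpha_w-\beta_w)^2\mid p^{2b}$. So Hensel's lemma gives a root $\widetilde\alpha_w\in\alpha_w+(\alpha_w-\beta_w)tB$ of the characteristic polynomial of $r(\phi_w)$. This polynomial is then $(X-\widetilde\alpha_w)(X-\widetilde\alpha_w^{-1})$. The element $\widetilde\alpha_w^2-1$ is a unit multiple of $\alpha_w^2-1$, so it divides $p^c$. Define $\theta:\bT_Q\to B$ by
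\[ T(g)\mapsto\tr r(g),\qquad U_w\mapsto\widetilde\alpha_w,\qquad\dw\mapsto\chi_w=\frac{1+y_w\widetilde\alpha_w}{1+y_w\widetilde\alpha_w^{-1}}. \]
By \eqref{admissible} we have $\tr r(\tau_w\phi_w)=\chi_w\widetilde\alpha_w+(\chi_w\widetilde\alpha_w)^{-1}$. Also $\chi_w\in1+tB$, so $\chi_w^\nu=1$. Thus $\theta$ is of Galois type.

For $0\leq j\leq s$, put $Q(j)=\{w_1,\dots,w_j\}$ and
\[ L_j=\cM_{Q(j)}\otimes_{\bT_{Q(j)},\theta}B. \]
For $j\geq1$, put $x_j=\chi_{w_j}-1\in y_{w_j}B\subset p^{cj}(t-p)B$. The inclusion of $\cM_{Q(j-1)}$ in the $\Delta_{w_j}$-invariants of $\cM_{Q(j)}$, which we have identified with the coinvariants, induces a $B$-linear map $L_{j-1}\to L_j/x_jL_j$. By Lemma \ref{old}(1), its cokernel is killed by $\widetilde\alpha_{w_j}^2-1$, hence by $p^c$. Lemma \ref{determinant} now gives $\Psi\in B$ with
\[ p^{cs}\Psi L_s=0,\qquad\Psi\equiv\theta(\eta)^h\equiv\eta(\rho)^h\bmod(t-p). \]

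Apply Proposition \ref{germ} to $\theta\bmod t^m$. It gives a $B$-linear map $L_s\to A_m$ whose image contains an element with constant term $\xi$, and therefore contains $\xi^m$. So $p^{cs}\xi^m\Psi=0$ in $A_m$. The valuation of $p^{cs}\xi^m$ is bounded independently of $N$, and $A_m$ is free over $\cO_N$. For $N$ large, it follows that $\Psi\in(p^m,t^m)B$. Setting $t=p$, we find that $p^m$ divides $\eta(\rho)^h$. Since $m$ was arbitrary, $\eta(\rho)=0$.
\end{proof}

\section{Deduction of Theorem \ref{main}}

It remains to put $\rho$ in standard form, and to choose $c$ before applying Theorem \ref{approx}.

\begin{proof}[Proof of Theorem \ref{main}]
The projective image of $\rho$ is infinite, as one sees on inertia at $p$. Since $\rho$ is irreducible, the Zariski closure of this image is either $\PGL_2$ or the normalizer of a torus. In the second case $\rho$ is induced from a Hodge--Tate character of a quadratic extension. That character comes from an algebraic Hecke character, whose automorphic induction is the required $\pi$. So assume that the closure is $\PGL_2$. This persists over every finite extension of $F$.

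Replace $\rho$ by $\rho\otimes\epsilon$, and conjugate it into some $\GL_2(\cO)$. The character $\epsilon^{-1}\det\rho$ is finitely ramified and totally even, so it cuts out a finite totally real extension. Totally real extensions can have arbitrary completions at finitely many finite places. So after replacing $F$ by a totally real extension of even degree, we may assume the following: $\det\rho=\epsilon$; above $p$, $\rho$ is crystalline of the form \eqref{shape} with $\psi$ unramified; and at every other ramified finite place, $\rho$ has the form \eqref{shape} with $\psi=1$. The last point uses Grothendieck's monodromy theorem. Thus $\rho$ is standard for a suitable $S$.

By Zariski density, there is a commutator $\sigma=[g_1,g_2]$ in $G_F$ such that $\rho(\sigma)$ has distinct eigenvalues $\alpha^{\pm1}$. Enlarge $E$ so that $\alpha\in\cO$ and $d\geq2$. The adjoint representation is irreducible, so the conjugates of $\rho(\sigma)-\rho(\sigma)^{-1}$ span a submodule $W'$ of finite index in $W$.

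The $\bQ_p$-Lie algebra $\mathfrak g$ of $\rho(G_F)$ acts absolutely irreducibly on $E^2$. It is therefore reductive, and its centre consists of scalars. Since $\tr\mathfrak g=\bQ_p$, the centre is non-zero. So there is $z\in G_F$ with $\rho(z)$ scalar and $\epsilon(z)$ of infinite order. Let $\kappa$ be given by Theorem \ref{approx}. For each finite $v\in S$, choose $\gamma_v\in G_{F_v}$ with $\epsilon(\gamma_v)$ of infinite order, taking $\gamma_v\in I_{F_v}$ if $v\mid p$. Choose $c\geq1$ such that $p^cW\subset W'$ and such that $p^c$ is divisible by each of
\[ 2(\alpha-\alpha^{-1})^2,\qquad\epsilon(z)^\kappa-1,\qquad\epsilon(\gamma_v)^\kappa-1. \]
Put $b=(d+4)c$ and $n=2b+1+c$, and take $F'$ and $\rho_0$ from Theorem \ref{approx}. We check the hypotheses of Theorem \ref{lifting} over $F'$.

Hypotheses (1) and (3) follow from parts (1) and (4) of Theorem \ref{approx}. For (2), choose $g_i'\in G_{F'}$ with $\rho_0(g_i')\equiv\rho(g_i)\bmod p^n$. Then $\rho_0([g_1',g_2'])$ has determinant $1$ and is congruent to $\rho(\sigma)$. As $n>c$, the condition on its eigenvalues follows from Hensel's lemma. The condition on the span follows from part (2) of Theorem \ref{approx} and Nakayama's lemma.

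For (4), let $v'$ be a place of $F'$ above $v\in S$. By part (3) of Theorem \ref{approx}, there is $\gamma\in G_{F'_{v'}}$, lying in inertia if $v\mid p$, with $(\epsilon(\gamma)-1)\mid p^c$. We may take a conjugate of $\gamma_v^\kappa$ if $v$ is finite, and complex conjugation otherwise. Let $\mathbf e$ generate $L_{v'}(\rho_0)$. Then $\rho(\gamma)\mathbf e\equiv\epsilon(\gamma)\mathbf e\bmod p^n$, while $\rho(\gamma)$ acts trivially on $\cO^2/L_{v'}(\rho)$. So the image of $\mathbf e$ in this quotient is divisible by $p^{n-c}=p^{2b+1}$, which gives (4).

Theorem \ref{lifting} shows that $\rho|_{G_{F'}}$ is modular. Undoing the twist by $\epsilon$ completes the proof.
\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[BLGGT14]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem[Car86]{Car86} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

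\bibitem[DT26]{DT26} A.~Dotto and J.~A.~Thorne, \emph{On the modularity of residually reducible Galois representations of rank 2}, arXiv:2610.41764.

\bibitem[FKP21]{FKP21} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. \textbf{170} (2021).

\bibitem[Fla92]{Fla92} M.~Flach, \emph{A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. \textbf{109} (1992).

\bibitem[FM95]{FM95} J.-M.~Fontaine and B.~Mazur, \emph{Geometric Galois representations}, in Elliptic curves, modular forms, \& Fermat's last theorem, International Press, 1995.

\bibitem[Kat81]{Kat81} N.~Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[Kha04]{Kha04} C.~Khare, \emph{Modularity of $p$-adic Galois representations via $p$-adic approximations}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004).

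\bibitem[KLR05]{KLR05} C.~Khare, M.~Larsen and R.~Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005).

\bibitem[Kis09]{Kis09} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009).

\bibitem[Mil06]{Mil06} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[MB89]{MB89} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[NT23]{NT23} J.~Newton and J.~A.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Ope26]{OAI26} OpenAI, \emph{Fontaine--Mazur modularity at the prime 2}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Pan22]{Pan22} L.~Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. \textbf{35} (2022).

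\bibitem[Ram02]{Ram02} R.~Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002).

\bibitem[Rap78]{Rap78} M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978).

\bibitem[Ski09]{Ski09} C.~Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. \textbf{14} (2009).

\bibitem[SW99]{SW99} C.~Skinner and A.~Wiles, \emph{Residually reducible representations and modular forms}, Publ. Math. IH\'ES \textbf{89} (1999).

\bibitem[Tay89]{Tay89} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989).

\bibitem[Tay02]{Tay02} R.~Taylor, \emph{Remarks on a conjecture of Fontaine and Mazur}, J. Inst. Math. Jussieu \textbf{1} (2002).

\bibitem[Tay06]{Tay06} R.~Taylor, \emph{On the meromorphic continuation of degree two $L$-functions}, Doc. Math., Extra Volume (2006).

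\bibitem[Tho26]{Tho26} J.~A.~Thorne, \emph{Towards the Fontaine--Mazur conjecture for $\GL_2$}, arXiv:2608.07186.

\bibitem[Wil88]{Wil88} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988).

\bibitem[Wil95]{Wil95} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995).

\end{thebibliography}

\end{document}
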